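\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\F}{\mathbb F}\newcommand{\Laz}{\mathbb L}
\newcommand{\Sl}{\mathbb S_\ell}\newcommand{\one}{\mathbf 1}
\newcommand{\sC}{\mathcal C}\newcommand{\sD}{\mathcal D}
\newcommand{\sE}{\mathcal E}\newcommand{\sT}{\mathcal T}
\newcommand{\six}{\langle 6\rangle}
\newcommand{\et}{\text{\rm\'et}}
\newcommand{\MGL}{\mathrm{MGL}}\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\BGL}{\mathrm{BGL}}\newcommand{\BSL}{\mathrm{BSL}}
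\newcommand{\KGL}{\mathrm{KGL}}\newcommand{\KU}{\mathrm{KU}}
\newcommand{\MU}{\mathrm{MU}}\newcommand{\MO}{\mathrm{MO}}
\newcommand{\BU}{\mathrm{BU}}\newcommand{\BO}{\mathrm{BO}}
\newcommand{\bu}{\mathrm{bu}}\newcommand{\MString}{\mathrm{MString}}
\newcommand{\tmf}{\mathrm{tmf}}\newcommand{\Tmf}{\mathrm{Tmf}}\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\SH}{\mathrm{SH}}\newcommand{\Spt}{\mathrm{Sp}}
\newcommand{\mot}{\mathrm{mot}}\newcommand{\veff}{\mathrm{veff}}
\DeclareMathOperator{\Be}{Be}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\colim}{colim}\DeclareMathOperator{\Gal}{Gal}

\title{The sigma orientation in motivic homotopy theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\MGL\six$ be the motivic Thom spectrum of virtual vector bundles with trivialized first and second Chern classes. We lift the $\sigma$-orientation of Ando, Hopkins, Strickland and Rezk to an $E_\infty$-map from $\MGL\six$ to an $\ell$-complete motivic form of $\TMF$ over $\Z[1/\ell]$, for $\ell=2$, $\ell=3$ and every other regular prime. The lift induces the Witten genus over every field of characteristic different from $\ell$. The main step is to make the topological orientation equivariant for complex conjugation and one further automorphism of $\CC$. In the appendix, we show that an $E_\infty$-map $\MU\six\to\tmf^\wedge_\ell$ is determined by its genus.
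\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In this paper, we construct a motivic version of the string orientation of topological modular forms.

Ando, Hopkins and Strickland \cite{AHS} used the theorem of the cube to give every elliptic spectrum a canonical orientation by $\MU\six$, the $\sigma$-orientation. Ando, Hopkins and Rezk \cite{AHR} refined it to a map of $E_\infty$-rings
\[
\sigma:\MU\six\to\MString\to\tmf,
\]
which induces the Witten genus on homotopy groups. It follows the Todd orientation $\MU\to\KU$ and the $\hat A$-orientation $\mathrm{MSU}\to\mathrm{KO}$ as the third orientation along the Whitehead tower of $\BU$.

The first two have well-known algebraic counterparts: the map $\MGL\to\KGL$, and the map from $\MSL$ to hermitian $K$-theory \cite{PW,HJNY}. We know of no construction of the third, over any field. Motivic elliptic cohomology theories exist over general bases as ring spectra up to homotopy, by Naumann--Spitzweck--{\O}stv{\ae}r \cite{NSO}, and $E_\infty$-structures on motivic Morava $E$-theories were studied by Mazel-Gee \cite{MG}. An $E_\infty$-ring of motivic modular forms was built by Gheorghe--Isaksen--Krause--Ricka \cite{GIKR}, over $\CC$ and after $2$-completion. In Real homotopy theory, Quinn and Zhu \cite{QZ} have obtained structured refinements of orientations by Real bordism.

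There are two difficulties. The motivic analogue of $\BU\six$ does not come with a cell structure, as Grassmannians do. Moreover, over a field such as $\Q$ or $\R$, an orientation has to be coherently compatible with the action of the Galois group. We handle the first with the recent theorem of Bachmann and Hopkins on motivic Wilson spaces \cite{BHop}. Most of the paper concerns the second.

\subsection{Main theorems}
Let $\ell$ be a regular prime. We count $2$ as regular, so all primes below $37$ are allowed, and in particular both primes at which $\TMF$ is not complex orientable. Put $S=\Spec\Z[1/\ell]$, and let $\Be:\SH(S)\to\Spt$ be the complex Betti realization.

The slice tower of $K$-theory gives motivic spaces $\Omega^\infty f_q\KGL$. These are $\BGL$ for $q=1$ and $\BSL$ for $q=2$. For $q=3$ we get the fiber $\BGL\six$ of $c_2:\BSL\to K(\Z(2),4)$. Its Thom spectrum $\MGL\six$ is a motivic $E_\infty$-ring.

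Let $\Laz$ be the Lazard ring, and put $N=\MU_{2*}\TMF$. This flat $\Laz$-algebra carries the universal elliptic curve with a coordinate on its formal group. Let $\sE$ be the corresponding motivic elliptic cohomology theory, so that
\[
\sE_{**}(-)=N\otimes_\Laz\MGL_{**}(-).
\]

\begin{thm}\label{thm:main}
There is an $\MGL/\ell$-local $E_\infty$-ring $\TMF^{\mot}\in\SH(S)$ and a map of $E_\infty$-rings
\[
\sigma^{\mot}:\MGL\six\to\TMF^{\mot}
\]
with the following properties.
\begin{enumerate}
\item There is a map of $\MGL$-modules $\sE\to\MGL\wedge\TMF^{\mot}$ which is an equivalence modulo $\ell$.
\item There is a map of $E_\infty$-rings $\varepsilon:\Be(\TMF^{\mot})\to\TMF^\wedge_\ell$ which is an isomorphism on $\MU/\ell$-homology.
\item We have $\Be(\MGL\six)\simeq\MU\six$, and $\varepsilon\circ\Be(\sigma^{\mot})$ is homotopic, as an $E_\infty$-map, to the Ando--Hopkins--Rezk orientation.
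\end{enumerate}
\end{thm}

The orientation can be pulled back to any $\Z[1/\ell]$-scheme. In positive characteristic there is no Betti realization to compare with, but we can still identify the genus. A subscript $k$ denotes pull-back to a field $k$.

\begin{thm}\label{thm:genus}
Let $k$ be a field of characteristic different from $\ell$.
\begin{enumerate}
\item $\MGL\six_k$ is the Thom spectrum of the space $\Omega^\infty f_3\KGL$ formed over $k$.
\item Let $x\in\pi_{2n,n}\MGL\six_k$ have image $[x]\in\pi_{2n,n}\MGL_k=\Laz_n$. The Witten genus of $[x]$ is a modular form which lies in $N_n\subset N_n\otimes\Q$. For every $m\ge1$, its reduction modulo $\ell^m$ is the Hurewicz image of $\sigma^{\mot}(x)$ in
\[
\pi_{2n,n}(\MGL/\ell^m\wedge\TMF^{\mot})_k=N_n/\ell^m .
\]
\end{enumerate}
\end{thm}

In particular, a vector bundle on a smooth $k$-scheme has a Thom class in $\TMF^{\mot}$-cohomology as soon as $c_1$ and $c_2$ vanish in the Chow ring.

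\begin{remark}
Our target is periodic and $\ell$-complete. Since $\MGL\six$ is very effective, $\sigma^{\mot}$ factors through the very effective cover of $\TMF^{\mot}$; we do not compute the motivic cohomology of that cover. We also do not treat irregular primes. Regularity enters only through Lemma~\ref{lem:Gamma}.
\end{remark}

\subsection{Galois symmetry of the $\sigma$-orientation}
Let $c$ be complex conjugation and let $\phi$ be any automorphism of $\CC$. Together they define an action on $\CC$ of the free product
\[
\Gamma=C_2*\Z .
\]
As in Sullivan's work \cite{Sul}, $\Gamma$ then acts on the $\ell$-completed Betti realization of every motivic spectrum over $S$, and so on $\MU\six^\wedge_\ell$. Let $\chi:\Gamma\to\Z_\ell^\times$ be the cyclotomic character.

\begin{thm}\label{thm:Galois}
Let $\ell$ be any prime. Let $\Gamma$ act on $\tmf^\wedge_\ell$ so that $C_2$ acts trivially and $\phi$ acts by the Adams operation $\psi^{\chi(\phi)}$. Then $\sigma:\MU\six^\wedge_\ell\to\tmf^\wedge_\ell$ refines to a $\Gamma$-equivariant map of $E_\infty$-rings.
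\end{thm}

For regular $\ell$ and a suitable $\phi$, the group $\Gamma$ has the same cohomology as the \'etale site of $S$, with coefficients in Tate twists. Theorem~\ref{thm:Galois} therefore serves as an \'etale form of the orientation. To get the motivic form, we discard the part of the target in negative Chow degree, and we check that the source does not notice.

\begin{remark}
The model $B\Gamma=\R P^\infty\vee S^1$ for $S$ goes back to B\"okstedt and Dwyer--Friedlander \cite{DF}; Bachmann and {\O}stv{\ae}r \cite{BO} brought such models into motivic homotopy theory. The idea of recovering cellular motivic spectra by truncating a realization appears in \cite{GIKR,Pst} over $\CC$, in \cite{BHS} over $\R$, and in \cite{BBX} over more general fields. Our truncation is a cellular variant of the Chow $t$-structure of \cite{BKWX}. We use the slice tower and the vanishing of motivic cohomology in negative Chow degree to carry topological information to the geometric diagonal, as was done for $\MSL$ in \cite{LYZ}.
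\end{remark}

\subsection*{Organization of the paper}
In \S\ref{sec:prelim} we state the results we rely on and show that the $\MGL$-homology of $\MGL\six$ is Chow-connective. In \S\ref{sec:real} we construct the $\Gamma$-equivariant realization and measure how much it forgets. Theorem~\ref{thm:Galois} is proved in \S\ref{sec:Galois}. In \S\ref{sec:TMF} we define $\TMF^{\mot}$ and compute its $\MGL$-homology, and in \S\ref{sec:proofs} we deduce Theorems~\ref{thm:main} and~\ref{thm:genus}. Appendix~\ref{app} contains the topological uniqueness statement used in \S\ref{sec:Galois}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background on motivic homotopy theory}
We work with $\infty$-categories. We write $\one$ for the motivic sphere spectrum and $\pi_{a,b}Z=[\Sigma^{a,b}\one,Z]$. The \emph{Chow degree} of $(a,b)$ is $a-2b$, and we set
\[
\pi_{[j]}Z=\bigoplus_{n\in\Z}\pi_{2n+j,n}Z .
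\]
The unit $-1$ defines $\rho:\Sigma^{-1,-1}\one\to\one$, which has Chow degree $1$. Thus we have exact sequences
\begin{equation}\label{eq:rho}
\pi_{[j-1]}Z\xrightarrow{\rho}\pi_{[j]}Z\to\pi_{[j]}(Z/\rho)\to\pi_{[j-2]}Z\xrightarrow{\rho}\pi_{[j-1]}Z .
\end{equation}
By \cite{Ba18}, real realization identifies $\SH(S)[\rho^{-1}]$ with $\Spt$. It takes $\MGL$ to $\MO$.

\begin{theorem}\label{thm:background}
Let the base be $S$ or a field over $S$.
\begin{enumerate}
\item If $Z\in\Sigma^{2q,q}\SH^{\veff}$, then the Nisnevich sheaves $\underline\pi_{a,b}Z$ vanish for $a-b<q-1$. In particular, for fixed $(a,b)$ and $q\gg0$ we have $\pi_{a,b}Z=0$, and $\bigcap_q\Sigma^{2q,q}\SH^{\veff}=0$.
\item We have $f_q\MGL\in\Sigma^{2q,q}\SH^{\veff}$ and $s_q\MGL\simeq\Sigma^{2q,q}H\Z\otimes\Laz_q$. For suitable polynomial generators $x_i$ of $\Laz$, we have $f_q\KGL\simeq\Sigma^{2q,q}\MGL/(x_2,x_3,\ldots)$.
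\item For $j<0$ we have $\pi_{[j]}H\Z=0=\pi_{[j]}\MGL$. Moreover $\pi_{[0]}\MGL=\Laz$.
\end{enumerate}
\end{theorem}

Part (1) is the stable connectivity theorem of Morel, Schmidt--Strunk and Druzhinin; see \cite{Dru}. Parts (2) and (3) are Spitzweck's consequences \cite{Sp10,Sp20} of the Hopkins--Morel isomorphism, which holds over every base by \cite{BHop}.

\subsection{The Chow-connective cover}
Let $\sT\subset\SH(S)$ be the smallest full subcategory which contains $\Sigma^{2n,n}\one$ for all $n\in\Z$ and is closed under colimits and extensions. It consists of cellular spectra, and it is the connective part of a $t$-structure. We write $\tau Z\to Z$ for the connective cover. It is characterized by two conditions: $\tau Z\in\sT$, and the cofiber has $\pi_{[j]}=0$ for all $j\ge0$. As $\sT$ contains $\one$ and is closed under smash products, $\tau$ is lax symmetric monoidal and $\tau Z\to Z$ is a monoidal transformation.

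Write $\MGL=\colim_\alpha\MGL_\alpha$, where each $\MGL_\alpha$ is the Thom spectrum of the tautological bundle minus its rank on a finite Grassmannian.

\begin{lemma}[cf.\ \cite{BKWX}]\label{lem:tau}
\begin{enumerate}
\item We have $\MGL\in\sT$, and $\MGL\wedge\tau Z\simeq\tau(\MGL\wedge Z)$ for all $Z\in\SH(S)$.
\item Let $Z\in\sT$ and let $k$ be a field over $S$. Then $\MGL\wedge Z$ and $(\MGL\wedge Z)_k$ have no homotopy in negative Chow degree, and $\pi_{[0]}(\MGL\wedge Z)\to\pi_{[0]}(\MGL\wedge Z)_k$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
The Schubert cells exhibit $\MGL_\alpha$ as a finite extension of spheres $\Sigma^{2n,n}\one$. Hence it is dualizable, and both it and its dual lie in $\sT$. It follows that $\MGL_\alpha\wedge-$ preserves $\sT$, and also preserves the condition that $\pi_{[j]}=0$ for all $j\geq0$. Both properties pass to the filtered colimit, which proves (1).

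The assertions of (2) hold for $Z=\Sigma^{2n,n}\one$ by Theorem~\ref{thm:background}(3). Taken together, they are stable under sums, cofibers and extensions.
\end{proof}

\subsection{The spectrum $\MGL\six$}
We use the motivic Thom spectrum functor of \cite[\S16]{BHoy}, defined on presheaves over the $K$-theory space $K=\Omega^\infty\KGL$. It is symmetric monoidal, commutes with base change, and inverts motivic equivalences. Applying it to the infinite loop map $\BGL\six=\Omega^\infty f_3\KGL\to K$ gives the $E_\infty$-ring $\MGL\six$. There is a Thom isomorphism
\[
\MGL\wedge\MGL\six\simeq\MGL\wedge\Sigma^\infty_+\BGL\six .
\]
We need the following form of the Wilson space hypothesis.

\begin{theorem}[{Bachmann--Hopkins \cite[\S7]{BHop}}]\label{thm:Wilson}
Let $W_n=\Omega^\infty\Sigma^{2n,n}\MGL$, with $n\ge1$. Over $S$, the motive $H\Z\wedge\Sigma^\infty_+W_n$ is a direct sum of Tate motives $\Sigma^{2i,i}H\Z$ with $i\geq0$. The formation of $W_n$ commutes with base change from $S$ to a field.
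\end{theorem}

This is used only in the next proposition.

\begin{prop}\label{prop:source}
\begin{enumerate}
\item The map $\tau\MGL\six\to\MGL\six$ becomes an equivalence after smashing with $\MGL$.
\item The formation of $\BGL\six$ and $\MGL\six$ commutes with base change from $S$ to a field.
\end{enumerate}
\end{prop}

\begin{proof}
We first show that $P=\MGL\wedge\Sigma^\infty_+W_n$ lies in $\sT$. The spectrum $f_1\MGL\wedge\Sigma^\infty_+W_n$ is filtered by the spectra $f_q\MGL\wedge\Sigma^\infty_+W_n$. By Theorem~\ref{thm:Wilson}, the layers are sums of spectra $\Sigma^{2i,i}H\Z$. By Theorem~\ref{thm:background}, it therefore has no homotopy in negative Chow degree. So the generators of $H\Z\wedge\Sigma^\infty_+W_n$ lift to $\pi_{[0]}P$. They give a map $\bigoplus\Sigma^{2i,i}\MGL\to P$, whose cofiber $C$ is very effective and satisfies $H\Z\wedge_{\MGL}C=0$. Thus $C\simeq f_1\MGL\wedge_{\MGL}C$. Iterating, $C$ lies in $\Sigma^{2q,q}\SH^{\veff}$ for every $q$, and hence $C=0$.

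Now let $\sD\subset\SH(S)$ be the subcategory generated under colimits by the $\Sigma^{2n,n}\MGL$ with $n\ge3$. It contains $f_3\KGL$, by Theorem~\ref{thm:background}(2). The functor taking a motivic spectrum to its underlying Nisnevich sheaf of spectra preserves colimits, and it has connective values on $\sD$ by Theorem~\ref{thm:background}(1). Hence on $\sD$ the functor $\Omega^\infty$ preserves sifted colimits and takes finite sums to products. The same holds over a field.

Consider those $Z\in\sD$ for which $\MGL\wedge\Sigma^\infty_+\Omega^\infty Z$ lies in $\sT$ and $\Omega^\infty Z$ commutes with base change to fields. This class contains the generators of $\sD$. It is closed under sifted colimits, and under finite sums because $\sT$ is closed under $\wedge_{\MGL}$. So it is all of $\sD$. Taking $Z=f_3\KGL$ gives (2) and shows that $\MGL\wedge\MGL\six\in\sT$. Now (1) follows from Lemma~\ref{lem:tau}(1).
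\end{proof}

\subsection{Topological modular forms}\label{subsec:tmf}
Recall that $\TMF=\tmf[\Delta^{-24}]$ and that $\pi_*\tmf\otimes\Q=\Q[c_4,c_6]$, with generators in degrees $8$ and $12$. We use the following facts.
\begin{enumerate}
\item[(T1)] The ring $\MU_*\TMF$ is even, countable and flat over $\Laz$. At each prime $p$, the ideal $(p,v_1,v_2)$ is the unit ideal. See \cite{Mat}.
\item[(T2)] There is a finite $\ell$-local spectrum $D$, with even cells and a single bottom cell in degree $0$, and an $\ell$-local equivalence of $\tmf$-modules $\tmf\wedge D\simeq\tmf'$ \cite{Mat}. Here $\tmf'$ is $\tmf_1(3)$ for $\ell=2$, $\tmf_1(2)$ for $\ell=3$, and $\tmf$ for $\ell\ge5$. Localized at $\ell$, it is an even $E_\infty$-ring with polynomial homotopy, in which $(\ell,v_1,v_2)$ is a regular sequence.
\item[(T3)] For $u\in\Z_\ell^\times$ there is an $E_\infty$-automorphism $\psi^u$ of $\tmf^\wedge_\ell$ which acts on $\pi_{2n}\otimes\Q$ by $u^n$ (Davies \cite[Theorems B and C]{Dav}).
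\item[(T4)] The group $C_2$ acts on the $\TMF$-algebra $\TMF_1(3)$, making it a faithful Galois extension of $\TMF_0(3)$; in particular $\TMF_1(3)^{tC_2}=0$. With this action $\TMF_1(3)$ is Real oriented, and the maps
\[
\pi_0\big(\Sigma^{-n\CC}\TMF_1(3)\big)^{hC_2}\to\pi_{2n}\TMF_1(3)
\]
are bijective, where $C_2$ acts on $\CC$ by conjugation (Hill--Meier \cite[\S\S3--4]{HM}).
\end{enumerate}

By (T1) and Lazard's theorem on flat modules, $N$ is a sequential colimit of finitely generated free graded $\Laz$-modules $F_i$. We take $\sE=\colim_iF_i\otimes_\Laz\MGL$, where $F_i\otimes_\Laz\MGL$ is the corresponding finite sum of modules $\Sigma^{2n,n}\MGL$. Then $\sE\in\sT$, and $\pi_{**}(\sE\wedge_{\MGL}Z)=N\otimes_\Laz\pi_{**}Z$ for every $\MGL$-module $Z$. The formal group law over $\MO_*$ has $[2](x)=0$. So (T1) at the prime $2$ gives
\begin{equation}\label{eq:MO}
\MO\wedge\TMF=0\qquad\text{and}\qquad\pi_{**}\sE[\rho^{-1}]=0 .
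\end{equation}

\section{The equivariant realization}\label{sec:real}

In this section, we construct a realization functor $r$ with values in spectra with $\Gamma$-action. We then compare a motivic spectrum $Z$ with $r_*rZ$.

\subsection{The functor $r$}\label{subsec:r}
For now, $\ell$ and $\phi$ are arbitrary. Base change gives a functor $\SH(S)\to\SH(\CC)^{h\Gamma}$. By rigidity \cite{Ba21}, the unit functor from $\Spt^\wedge_\ell$ to the $\ell$-completed \'etale localization of $\SH(\CC)$ is an equivalence. Being the unit, it is equivariant for the trivial action on $\Spt^\wedge_\ell$. We obtain a symmetric monoidal functor
\[
\SH(S)\to\mathrm{Fun}(B\Gamma,\Spt^\wedge_\ell).
\]
Completed Betti realization is an inverse of this unit functor, equivariantly for $c$. So the underlying spectrum of the image of $Z$ is $\Be(Z)^\wedge_\ell$, and $c$ acts on it by complex conjugation.

It is convenient not to complete infinite colimits. Let $\Sl$ be the $\ell$-complete sphere, and let $\sC$ be the category of $\Sl$-modules with $\Gamma$-action. Smash products in $\sC$ are taken over $\Sl$. The functor above sends compact objects to perfect $\Sl$-modules. Extending from compact objects by filtered colimits gives a symmetric monoidal, colimit-preserving functor
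\[
r:\SH(S)\to\sC .
\]
The underlying $C_2$-object of $rZ$ is $\Sl\wedge\Be(Z)$. The group $\Gamma$ acts on $\pi_2r(\Sigma^{2,1}\one)=\Z_\ell(1)$ through $\chi$. Since the classes of $\Laz$ come from $\pi_{[0]}\MGL$, it follows that
\begin{equation}\label{eq:weights}
\Gamma\text{ acts on }\pi_{2n}r\MGL=\Laz_n\otimes\Z_\ell\text{ through }\chi^n .
\end{equation}
For $Y\in\sC$ we put $Y\{n\}=r(\Sigma^{2n,n}\one)\wedge Y$. As a $C_2$-object, this is $\Sigma^{n\CC}Y$.

Let $r_*$ be the right adjoint of $r$. It is lax symmetric monoidal, and $Z\wedge r_*Y\simeq r_*(rZ\wedge Y)$ when $Z$ is dualizable. We have
\[
\pi_{a,b}r_*Y=\pi_0\big(r(\Sigma^{-a,-b}\one)\wedge Y\big)^{h\Gamma}.
\]
As $B\Gamma=BC_2\vee S^1$, there is a natural fiber sequence
\begin{equation}\label{eq:fixed}
Y^{h\Gamma}\to Y^{hC_2}\xrightarrow{\phi-1}Y .
\end{equation}

\begin{lemma}\label{lem:rho}
Fix $(a,b)$.
\begin{enumerate}
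\item The functor $Y\mapsto\pi_{a,b}(r_*Y/\rho)$ commutes with filtered colimits, and it vanishes on sufficiently highly connected $Y$.
\item There is a natural isomorphism $\pi_{a,b}\big((r_*Y)[\rho^{-1}]\big)\cong\pi_{a-b}Y^{tC_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Sigma^{1,1}\rho$ realizes to the inclusion $\{\pm1\}\subset\CC^\times$. Equivariantly for $C_2$, this is the inclusion $S^0\to S^{i\R}$ into the sign sphere. Its cofiber is induced from the trivial group, so $(r(\one/\rho)\wedge Y)^{hC_2}$ is a shift of the underlying spectrum of $Y$. Now (1) follows from \eqref{eq:fixed}.

For (2), the inclusion is non-equivariantly null, so the last term of \eqref{eq:fixed} disappears when $\rho$ is inverted. The middle term becomes $\colim_n(S^{ni\R}\wedge Y)^{hC_2}=Y^{tC_2}$.
\end{proof}

\subsection{The choice of $\phi$}
From now on $\ell$ is regular, except in \S\ref{sec:Galois} and Appendix~\ref{app}. The next lemma is essentially in \cite{DF}; we include the argument.

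\begin{lemma}\label{lem:Gamma}
One can choose $\phi$ so that the restriction $H^a_{\et}(S,\mu_\ell^{\otimes b})\to H^a(\Gamma,\F_\ell(b))$ is bijective for all $a$ and $b$.
\end{lemma}

\begin{proof}
For $a\ge2$ we have $H^a(\Gamma,-)=H^a(C_2,-)$.

Let $\ell=2$, and choose $\phi$ with $\chi(\phi)=5$. For $a\geq2$, restriction $H^a_{\et}(S,\F_2)\to H^a_{\et}(\R,\F_2)$ is bijective by class field theory. The group $H^1_{\et}(S,\F_2)$ has as basis the Kummer classes of $-1$ and $2$. Now $c$ moves $\sqrt{-1}$ and fixes $\sqrt2$, while $\phi$ does the opposite. This gives the case $a=1$, and $a=0$ is clear.

Let $\ell$ be odd. Put $F=\Q(\mu_\ell)$, $G=\Gal(F/\Q)$ and $U=\mathcal O_F[1/\ell]^\times\otimes\F_\ell$. The class number of $F$ is prime to $\ell$, and there is one prime of $F$ above $\ell$. Hence $H^a_{\et}(\mathcal O_F[1/\ell],\mu_\ell)$ is $U$ for $a=1$ and zero for $a\ge2$. By the unit theorem, $U$ is the sum of $\F_\ell(1)$ and of the even characters of $G$, each taken once. So $\Gal(F(U^{1/\ell})/\Q)=V\rtimes G$, with
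\[
V=\bigoplus_{b\in I}\F_\ell(b),\qquad I=\{b\in\Z/(\ell-1): b=0\text{ or $b$ is odd}\}.
\]
The group $H^1_{\et}(S,\mu_\ell^{\otimes b})=H^1(V\rtimes G,\F_\ell(b))$ has dimension $1$ for $b\in I$ and is zero otherwise. The higher \'etale cohomology groups vanish.

Choose the splitting so that $c\in G$. Choose $\phi$ over $(v,g)$, where $g$ generates $G$ and all components of $v$ are non-zero. We claim that $c$ and $\phi$ generate $V\rtimes G$. If not, then since $V$ is multiplicity-free, they generate a copy of $G$ in some quotient $\F_\ell(b)\rtimes G$ with $b\in I$. For $b=0$ this is impossible, because the order of $\phi$ there is divisible by $\ell$. For odd $b$ it is impossible, because $c$ and $\phi$ do not commute there.

Thus our map is bijective on $H^0$ and injective on $H^1$. By \eqref{eq:fixed},
\[
\dim H^1(\Gamma,\F_\ell(b))=\dim\F_\ell(b)^\Gamma+1-\dim\F_\ell(b)^{C_2},
\]
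which is $1$ for $b\in I$ and $0$ otherwise. Both sides vanish for $a\geq2$.
\end{proof}

We fix such a $\phi$.

\subsection{Comparison in non-negative Chow degree}
For $Z\in\SH(S)$, put
\[
Q(Z)=\cofib(Z\to r_*rZ)/\ell .
\]
This functor is exact and commutes with the suspensions $\Sigma^{a,b}$.

\begin{prop}\label{prop:Q}
Multiplication by $\rho$ is injective on $\pi_{[j]}Q(\sE)$ for all $j\ge0$.
\end{prop}

\begin{proof}
By \eqref{eq:rho}, it suffices to prove
\begin{equation}\label{eq:Q}
\pi_{[j]}(Q(Z)/\rho)=0\quad\text{for } j\ge2
\end{equation}
when $Z=\sE$. We do this in turn for $H\Z$, $\MGL$ and $\sE$.

The \'etale localization of $H\Z/\ell$ represents \'etale cohomology. So $H\Z/\ell\to r_*rH\Z/\ell$ induces on $\pi_{-a,-b}$ the composite
\[
H^{a,b}(S,\F_\ell)\to H^a_{\et}(S,\mu_\ell^{\otimes b})\cong H^a(\Gamma,\F_\ell(b)).
\]
By the Beilinson--Lichtenbaum theorem over Dedekind rings \cite{Gei}, this is bijective for $a\le b$ and injective for $a=b+1$. We claim that the source vanishes for $a>b$. This is clear if $b\le0$, and it holds for $a>b+1$ because $\dim S=1$. If $a=b+1\ge2$, the source injects into $H^a(C_2,\F_\ell(b))$ by a map which factors through $H^{b+1,b}(\R,\F_\ell)=0$. This proves the claim.

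Consequently $\pi_{-a,-b}Q(H\Z)$ is $H^a(\Gamma,\F_\ell(b))$ for $a>b$, and zero otherwise. If $a>b$ and the Chow degree $2b-a$ is non-negative, then $a\ge2$. In that range the group is zero for odd $\ell$, and it is $\F_2\cdot\rho^a$ for $\ell=2$. Hence $\rho:\pi_{[j]}Q(H\Z)\to\pi_{[j+1]}Q(H\Z)$ is bijective for $j\ge0$. By \eqref{eq:rho}, this gives \eqref{eq:Q} for $H\Z$.

By Theorem~\ref{thm:background}(2), \eqref{eq:Q} follows for each $\MGL/f_q\MGL$. The spectrum $rf_q\MGL$ is $2q$-connective. So by Theorem~\ref{thm:background}(1) and Lemma~\ref{lem:rho}(1), $Q(f_q\MGL)/\rho$ has no homotopy in a given bidegree once $q$ is large. This gives \eqref{eq:Q} for $\MGL$.

Finally, $\sE$ is a filtered colimit of finite sums of spectra $\Sigma^{2n,n}\MGL$, and \eqref{eq:Q} passes to filtered colimits by Lemma~\ref{lem:rho}(1).
\end{proof}

\section{The equivariant $\sigma$-orientation}\label{sec:Galois}

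In this section, we prove Theorem~\ref{thm:Galois}. Here $\ell$ and $\phi$ are arbitrary. The two free factors of $\Gamma$ are treated separately: $C_2$ by geometry, and $\phi$ by a uniqueness argument.

\subsection{Complex conjugation}

\begin{lemma}\label{lem:Betti}
There is an equivalence of $E_\infty$-rings $\Be(\MGL\six)\simeq\MU\six$ over $\MU$. The standard $E_\infty$-map $\MU\six\to\MString$ is $C_2$-equivariant, for complex conjugation on the source and the trivial action on the target.
\end{lemma}

\begin{proof}
We first identify $\Be(\BGL\six)$. Slices and $\Omega^\infty$ commute with essentially smooth base change, so we may work over $\CC$. For $q\geq0$, the cofiber sequence $f_{q+1}\KGL\to f_q\KGL\to\Sigma^{2q,q}H\Z$ gives a cofiber sequence of connective sheaves of spectra. So $K(\Z(q),2q)$ is the bar construction for the action of $\Omega^\infty f_{q+1}\KGL$ on $\Omega^\infty f_q\KGL$. Betti realization preserves colimits and finite products, and it takes $K(\Z(q),2q)$ to $K(\Z,2q)$ \cite[\S3.4]{Voe}. We get fiber sequences of grouplike $E_\infty$-spaces
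\[
\Be(\Omega^\infty f_{q+1}\KGL)\to\Be(\Omega^\infty f_q\KGL)\to K(\Z,2q).
\]
The second map takes the $q$-th power of the Bott class to a generator of $\pi_{2q}$. Starting from $\Be(K)=\Z\times\BU$, we find successively $\BU$, $\mathrm{BSU}$ and $\Be(\BGL\six)=\BU\six$.

Let $V$ be a vector bundle on a smooth $S$-scheme $X$. Then $V/(V\smallsetminus0)$ realizes to the fiberwise one-point compactification of $V(\CC)\to X(\CC)$. Conjugation acts on $V(\CC)$ by a map of real vector bundles. These identifications are symmetric monoidal in $V$ and natural in $X$, so they extend to $K$ by group completion and Zariski descent. Both the motivic and the topological Thom spectrum functors are obtained from these constructions by taking colimits. It follows that $\Be(\MGL\six)$, as an $E_\infty$-ring with $C_2$-action, is the Thom spectrum of the $C_2$-equivariant infinite loop map
\[
\BU\six\to\Z\times\BU\to\Z\times\BO ,
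\]
where $C_2$ acts trivially on $\Z\times\BO$. The source is $5$-connected, and connective covers are functorial. So this map lifts equivariantly to the $5$-connected cover $\mathrm{BString}$ of the target, with its trivial action. Taking Thom spectra completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Galois}}
By Lemma~\ref{lem:Betti}, the underlying ring of $r\MGL\six$ is $\Sl\wedge\MU\six=\MU\six^\wedge_\ell$. Let
\[
\mathcal M=\Map_{E_\infty}(\MU\six^\wedge_\ell,\tmf^\wedge_\ell)\simeq\Map_{E_\infty}(\MU\six,\tmf^\wedge_\ell),
\]
with the conjugation action of $\Gamma$. We need to lift $\sigma$ to
\[
\mathcal M^{h\Gamma}=\mathcal M^{hC_2}\times_{\mathcal M}\mathcal M^{h\Z}.
\]

The map $\MString\to\tmf^\wedge_\ell$ is equivariant for the trivial actions of $C_2$. So Lemma~\ref{lem:Betti} lifts $\sigma$ to $\mathcal M^{hC_2}$.

Put $u=\chi(\phi)$. A lift to $\mathcal M^{h\Z}$ is a homotopy of $E_\infty$-maps between $\sigma\circ\phi$ and $\psi^u\circ\sigma$. The equivariant map $r\MGL\six\to r\MGL$ is injective on rational homotopy. By \eqref{eq:weights}, $\phi$ therefore acts on $\pi_{2n}\MU\six^\wedge_\ell\otimes\Q$ by $u^n$. By (T3), the two maps agree on rational homotopy groups. They are homotopic by Proposition~\ref{prop:unique}.
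\qed

\section{The $\MGL$-homology of motivic $\TMF$}\label{sec:TMF}

The operation $\psi^u$ multiplies $\Delta^{24}$ by a unit, up to a torsion element, and torsion in $\pi_*\tmf^\wedge_\ell$ is nilpotent. So the action of $\Gamma$ on $\tmf^\wedge_\ell$ extends to
\[
T:=\tmf^\wedge_\ell[\Delta^{-24}]=\Sl\wedge\TMF ,
\]
which becomes an $E_\infty$-ring in $\sC$. Let $L$ be the Bousfield localization of $\SH(S)$ at $\MGL/\ell$. It preserves $E_\infty$-rings.

\begin{definition}
We set $\TMF^{\mot}:=L\tau r_*T$.
\end{definition}

Put
\[
X=\MGL\wedge r_*T,\qquad M=r\MGL\wedge T .
\]
Then $M$ is even, with $\pi_{2*}M=N\otimes\Z_\ell$, and there is a natural map of $\MGL$-algebras $X\to r_*M$. Our goal in this section is the following.

\begin{prop}\label{prop:homology}
There is a map of $\MGL$-modules $\sE\to\tau X=\MGL\wedge\tau r_*T$ which is an equivalence modulo $\ell$. The induced map $r\sE\to M$ is an equivalence, given on homotopy groups by the identity of $N\otimes\Z_\ell$.
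\end{prop}

We need two lemmas.

\begin{lemma}\label{lem:X}
The element $\rho$ is nilpotent in $\pi_{**}X$, and $\pi_{**}X\to\pi_{**}r_*M$ is bijective.
\end{lemma}

\begin{proof}
Let $\MO_\alpha$ be the real realization of $\MGL_\alpha$. The Tate construction kills free $C_2$-cells, so $(r\MGL_\alpha\wedge T)^{tC_2}\simeq\MO_\alpha\wedge T^{tC_2}$. Since $X=\colim_\alpha r_*(r\MGL_\alpha\wedge T)$, Lemma~\ref{lem:rho}(2) gives
\[
\pi_{a,b}X[\rho^{-1}]=\pi_{a-b}(\MO\wedge T^{tC_2}).
\]
As $C_2$ acts trivially on $T$, the spectrum $T^{tC_2}$ is a $\TMF$-module. So this group vanishes by \eqref{eq:MO}. Thus $\rho$ is nilpotent in the ring $\pi_{**}X$, and hence also in $\pi_{**}r_*M$.

By Lemma~\ref{lem:rho}(1), the map $X/\rho\to r_*M/\rho$ is bijective on $\pi_{**}$. So $\rho$ acts both bijectively and nilpotently on the homotopy groups of the cofiber of $X\to r_*M$. These groups therefore vanish.
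\end{proof}

\begin{lemma}\label{lem:diag}
The realization map $\pi_{2n,n}r_*M\to\pi_{2n}M$ is bijective for all $n$.
\end{lemma}

\begin{proof}
The ring $\pi_*M$ is torsion-free, and rationally it is generated by $\pi_*r\MGL$ and $\pi_*T$. The rational homotopy of $T$ lies in degrees divisible by $4$, so the trivial action of $c$ on $\pi_{2n}T\otimes\Q$ is multiplication by $\chi(c)^n$. With \eqref{eq:weights} and (T3), this shows that $\Gamma$ acts on $\pi_{2n}M$ through $\chi^n$. Hence $\Gamma$ acts trivially on $\pi_0M\{-n\}$. Also $\pi_1M\{-n\}=0$. By \eqref{eq:fixed},
\[
\pi_{2n,n}r_*M=\pi_0M\{-n\}^{h\Gamma}=\pi_0M\{-n\}^{hC_2}.
\]
For odd $\ell$, the last group is $(\pi_0M\{-n\})^{C_2}=\pi_{2n}M$, as required.

Let $\ell=2$. From here on only the action of $C_2$ matters. Call $Y$ \emph{good} if $\pi_0Y\{-n\}^{hC_2}\to\pi_{2n}Y$ is bijective for all $n$. Put $T'=\mathbb S_2\wedge\TMF_1(3)$, with the action of (T4), and $M'=r\MGL\wedge T'$. The map $T\to T'$ is equivariant, so $M'$ is an equivariant $M$-module. The Real orientation splits $M'$ as a sum of twists $T'\{n_i\}$. On equivariant $\TMF_1(3)$-modules the Tate construction vanishes, so homotopy fixed points commute with colimits. It now follows from (T4) that $M'$ is good.

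By (T2), the underlying $M$-module of $M'$ is $M\wedge D$, which is free on finitely many classes of even degree. As $M'$ is good, these classes are represented by equivariant maps. They define an equivariant map $\bigoplus_jM\{m_j\}\to M'$, which is an equivalence. So a twist of $M$ is a retract of $M'$, and $M$ is good.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:homology}]
By Lemmas~\ref{lem:X} and~\ref{lem:diag}, we have $\pi_{[0]}X=N\otimes\Z_\ell$. By the Milnor sequence for $\sE=\colim_iF_i\otimes_\Laz\MGL$, the inclusion $N\to N\otimes\Z_\ell$ is induced by an $\MGL$-module map $e:\sE\to X$. The adjoint $r\sE\to M$ of the composite $\sE\to X\to r_*M$ is the identity of $N\otimes\Z_\ell$ on homotopy groups. Hence it is an equivalence.

Let $C$ be the cofiber of $e$. By Lemma~\ref{lem:X} and the equivalence $r\sE\simeq M$, we have $\pi_{**}(C/\ell)=\pi_{**}Q(\sE)$. These groups are $\rho$-power torsion, by \eqref{eq:MO} and Lemma~\ref{lem:X}. On the other hand, $\rho$ raises Chow degree, and it is injective in non-negative Chow degree by Proposition~\ref{prop:Q}. Therefore $\pi_{[j]}(C/\ell)=0$ for $j\ge0$. It follows that $\ell$ acts bijectively on $\pi_{[j]}C$ for $j\ge0$.

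Since $\sE\in\sT$, the map $e$ lifts to an $\MGL$-module map $\sE\to\tau X$. Let $C'$ be its cofiber. For $j\geq0$ we have $\pi_{[j]}C'=\pi_{[j]}C$. For $j<0$ we have $\pi_{[j]}C'=0$, because this holds for $\sE$, and for $\tau X=\MGL\wedge\tau r_*T$ by Lemma~\ref{lem:tau}. So $\ell$ acts bijectively on all of $\pi_{**}C'$. As $C'$ is cellular, $C'/\ell=0$.
\end{proof}

\section{The orientation and its genus}\label{sec:proofs}

In this section, we combine Proposition~\ref{prop:source}, Theorem~\ref{thm:Galois} and Proposition~\ref{prop:homology}. We write $A=\MGL\six$.

\subsection{Proof of Theorem~\ref{thm:main}}
Theorem~\ref{thm:Galois} gives a map $rA\to\tmf^\wedge_\ell\to T$ of $E_\infty$-rings in $\sC$. Let $s:A\to r_*T$ be its adjoint. By Proposition~\ref{prop:source}(1), the map of $E_\infty$-rings $L\tau A\to LA$ is an equivalence. We define $\sigma^{\mot}$ as the composite
\[
A\to LA\xleftarrow{\ \sim\ }L\tau A\xrightarrow{L\tau s}L\tau r_*T=\TMF^{\mot}.
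\]
The functor $L$ does not change $\MGL/\ell\wedge-$, so (1) follows from Proposition~\ref{prop:homology}.

Let $\hat T\in\sC$ be the $\ell$-completion of $T$. Its underlying ring is $\TMF^\wedge_\ell$, which is $E(2)$-local and $\ell$-complete, hence $\MU/\ell$-local. Betti realization takes $\MGL/\ell$-acyclic spectra to $\MU/\ell$-acyclic spectra, so $r_*\hat T$ is $L$-local. Therefore $\tau r_*T\to r_*\hat T$ extends uniquely to an $E_\infty$-map $\TMF^{\mot}\to r_*\hat T$. Taking the adjoint and forgetting the action defines $\varepsilon$.

Consider the maps
\[
r\sE\to r(\MGL\wedge\TMF^{\mot})\to r\MGL\wedge\hat T .
\]
By Proposition~\ref{prop:homology}, the first map and the composite are equivalences modulo $\ell$. So the second is one too, which proves (2).

The composite $A\to\TMF^{\mot}\to r_*\hat T$ agrees on $\tau A$ with the map induced by $s$. Since $r_*\hat T$ is $L$-local, the two agree on $A$ as $E_\infty$-maps. Together with Lemma~\ref{lem:Betti}, this proves (3).
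\qed

\subsection{Proof of Theorem~\ref{thm:genus}}
Part (1) is Proposition~\ref{prop:source}(2).

By Theorem~\ref{thm:main}(1) and Theorem~\ref{thm:background}(3), we have
\[
\pi_{[0]}(\MGL/\ell^m\wedge\TMF^{\mot})=N/\ell^m,\qquad \pi_{[0]}(\MGL\wedge\MGL)=\MU_{2*}\MU,
\]
both over $S$ and over $k$, compatibly with pull-back. Over $S$, these identifications are given by Betti realization, followed by $\varepsilon$ in the first case; this is the last assertion of Proposition~\ref{prop:homology}.

We have $\MGL\wedge A\simeq\MGL\wedge\tau A$. So by Lemma~\ref{lem:tau}(2), the Hurewicz image of $x$ is the pull-back of a class $y\in\pi_{2n,n}(\MGL\wedge A)$ defined over $S$. By Theorem~\ref{thm:main}(3), the Hurewicz image of $\sigma^{\mot}(x)$ in $N_n/\ell^m$ is the reduction of
\[
\sigma_*\Be(y)\in\MU_{2n}\TMF=N_n .
\]
It remains to identify this element, and as $N$ is torsion-free we may do so rationally.

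The image of $\Be(y)$ in $\MU_{2n}\MU$ can be computed over $k$, so it is the Hurewicz image of $[x]$. Rationally, the map $\MU_*\MU\six\to\MU_*\MU$ is the inclusion
\[
\Laz\otimes\pi_*\MU\six\otimes\Q\subset\Laz\otimes\Laz\otimes\Q,
\]
and that Hurewicz image is $1\otimes[x]$. Hence $[x]\in\pi_{2n}\MU\six\otimes\Q$, and $\Be(y)=1\otimes[x]$ rationally. Therefore $\sigma_*\Be(y)=1\otimes\sigma_*[x]$, and $\sigma_*[x]$ is the Witten genus of $[x]$.
\qed

\appendix
\section{Uniqueness of orientations of $\tmf$}\label{app}

The analogue of the following proposition for $\MString$ is part of the classification in \cite{AHR}. We follow the same method, and give the details needed for $\MU\six$. Here $\ell$ is any prime.

\begin{prop}\label{prop:unique}
Two $E_\infty$-maps $\MU\six\to\tmf^\wedge_\ell$ which agree on rational homotopy groups are homotopic as $E_\infty$-maps.
\end{prop}

Put $Y_1=L_{K(1)}\tmf$ and $Y_2=L_{K(1)}L_{K(2)}\tmf$. We write $F(-,-)$ for the function spectrum.

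\begin{lemma}\label{lem:KU}
Let $Y$ be $Y_1$ or $Y_2$. Then $\pi_*F(\KU,Y)$ is concentrated in even degrees. A map $\KU\to Y$ is null if it sends $\pi_{2n}\KU$ to torsion for all $n\ge3$.
\end{lemma}

\begin{proof}
Let $D$ be as in (T2), and put $Y'=Y\wedge D$. The bottom cell of $D$ splits off $\KU\wedge D$ as a $\KU$-module. Since $F(\KU,Y)$ is a $\KU$-module, the map
\[
F(\KU,Y)\to F(\KU,Y)\wedge D=F(\KU,Y')
\]
is split injective. So it suffices to treat $Y'$, which is $L_{K(1)}\tmf'$ or $L_{K(1)}L_{K(2)}\tmf'$. The ring $R=\pi_*Y'$ is obtained from $\pi_*\tmf'$ by localizations and by completions along the regular sequence $(\ell,v_1)$ and along $\ell$. It is even, torsion-free and $\ell$-adically complete, and $v_1$ is a unit in it.

The ring $B=Y'_*\KU=R\otimes_\Laz\MU_*\KU$ is flat over $R$. Its reduction $B/\ell$ classifies isomorphisms between two formal groups of height one. By Lazard's theorem on such isomorphisms, it is the union of a sequence of faithfully flat finite \'etale extensions of $R/\ell$. Each step is split injective with projective cokernel, so $B/\ell$ is a projective $R/\ell$-module. Hence $\Ext^s_R(B,R/\ell^m)=0$ for $s>0$ and all $m$. By completeness, $\Ext^s_R(B,R)=0$ for $s>0$. The universal coefficient spectral sequence now gives
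\[
\pi_*F(\KU,Y')=\Hom_R(B,R),
\]
which is even.

Let $\beta\in B$ be the image of the Bott class. Suppose that $f\in\Hom_R(B,R)$ kills $\beta^n$ for all $n\ge3$. In $B$ we have $v_1\equiv\pm\beta^{\ell-1}$ modulo $\ell$. So for any $n\in\Z$ and all large $m$,
\[
v_1^{\ell^m}f(\beta^n)\equiv\pm f\big(\beta^{n+(\ell-1)\ell^m}\big)=0\pmod{\ell^{m+1}}.
\]
Thus $f(\beta^n)=0$ for all $n\in\Z$. These elements span $B\otimes\Q$ over $R\otimes\Q$, and $R$ is torsion-free, so $f=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Let $\bu\six=\tau_{\geq6}\KU$. For an $E_\infty$-ring $E$, the set of homotopy classes of $E_\infty$-maps $\MU\six\to E$ is either empty or a torsor under $[\bu\six,gl_1E]$, naturally in $E$ \cite[\S2]{AHR}. Put $g=gl_1\tmf^\wedge_\ell$, and let $\delta\in[\bu\six,g]$ be the difference of our two maps.

The rationalization of $\MU\six$ is a free $E_\infty$-algebra over $\Q$ on even classes. So the two maps become homotopic after rationalizing the target. It follows that $\delta$ sends each homotopy group of $\bu\six$ to torsion.

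We have $g=gl_1\Tmf^\wedge_\ell$, and $\Tmf^\wedge_\ell$ is $E(2)$-local. By \cite[Theorem 4.11]{AHR}, the fiber of $g\to L_2g$ has no homotopy above degree $2$. Let $g'=L_{K(1)\vee K(2)}g$, which is the $\ell$-completion of $L_2g$. The positive homotopy groups of $g$ are $\ell$-complete, so the fiber of $g\to g'$ has no homotopy above degree $3$. As $\bu\six$ is $6$-connective, $[\bu\six,g]$ injects into $[\bu\six,g']$.

The Bousfield--Kuhn functor \cite{Kuhn} identifies $L_{K(n)}g$ with $L_{K(n)}\tmf$ for $n=1,2$. The spectrum $\bu\six$ is $K(2)$-acyclic, and $\bu\six\to\KU$ is a $K(1)$-equivalence. So the chromatic fracture square for $g'$ gives an exact sequence
\[
\pi_1F(\KU,Y_2)\to[\bu\six,g']\to\pi_0F(\KU,Y_1).
\]
By Lemma~\ref{lem:KU}, the first group vanishes, and so does the image of $\delta$ in the last group. Hence $\delta=0$.
\end{proof}

\begin{thebibliography}{BKWX}

\bibitem[AHR]{AHR} M.~Ando, M.~J.~Hopkins, C.~Rezk, \emph{Multiplicative orientations of KO-theory and of the spectrum of topological modular forms}, preprint (2010).

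\bibitem[AHS]{AHS} M.~Ando, M.~J.~Hopkins, N.~P.~Strickland, \emph{Elliptic spectra, the Witten genus and the theorem of the cube}, Invent. Math. \textbf{146} (2001).

\bibitem[Ba18]{Ba18} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. \textbf{154} (2018).

\bibitem[Ba21]{Ba21} T.~Bachmann, \emph{Rigidity in \'etale motivic stable homotopy theory}, Algebr. Geom. Topol. \textbf{21} (2021).

\bibitem[BBX]{BBX} T.~Bachmann, R.~Burklund, Z.~Xu, \emph{Motivic stable stems and Galois approximations of cellular categories}, preprint (2025).

\bibitem[BHop]{BHop} T.~Bachmann, M.~J.~Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[BHoy]{BHoy} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BKWX]{BKWX} T.~Bachmann, H.~J.~Kong, G.~Wang, Z.~Xu, \emph{The Chow $t$-structure on the $\infty$-category of motivic spectra}, Ann. of Math. \textbf{195} (2022).

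\bibitem[B{\O}]{BO} T.~Bachmann, P.~A.~{\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[BHS]{BHS} R.~Burklund, J.~Hahn, A.~Senger, \emph{Galois reconstruction of Artin--Tate $\R$-motivic spectra}, arXiv:2010.10325.

\bibitem[Dav]{Dav} J.~M.~Davies, \emph{Constructing and calculating Adams operations on dualisable topological modular forms}, arXiv:2104.13407.

\bibitem[Dru]{Dru} A.~Druzhinin, \emph{Stable connectivity over a base}, arXiv:1911.05014.

\bibitem[DF]{DF} W.~G.~Dwyer, E.~M.~Friedlander, \emph{Topological models for arithmetic}, Topology \textbf{33} (1994).

\bibitem[Gei]{Gei} T.~Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. \textbf{248} (2004).

\bibitem[GIKR]{GIKR} B.~Gheorghe, D.~C.~Isaksen, A.~Krause, N.~Ricka, \emph{$\CC$-motivic modular forms}, J. Eur. Math. Soc. \textbf{24} (2022).

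\bibitem[HM]{HM} M.~A.~Hill, L.~Meier, \emph{The $C_2$-spectrum $\Tmf_1(3)$ and its Anderson dual}, Algebr. Geom. Topol. \textbf{17} (2017); arXiv:1507.08115.

\bibitem[HJNY]{HJNY} M.~Hoyois, J.~Jelisiejew, D.~Nardin, M.~Yakerson, \emph{Hermitian K-theory via oriented Gorenstein algebras}, J. Reine Angew. Math. \textbf{793} (2022).

\bibitem[Kuhn]{Kuhn} N.~J.~Kuhn, \emph{Morava K-theories and infinite loop spaces}, in: Algebraic topology (Arcata, 1986), Lecture Notes in Math. \textbf{1370}, Springer, 1989.

\bibitem[LYZ]{LYZ} M.~Levine, Y.~Yang, G.~Zhao, \emph{Algebraic elliptic cohomology and flops II: SL-cobordism}, Adv. Math. \textbf{384} (2021).

\bibitem[MG]{MG} A.~Mazel-Gee, \emph{$E_\infty$ automorphisms of motivic Morava $E$-theories}, preprint (2019).

\bibitem[Mat]{Mat} A.~Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. \textbf{18} (2016).

\bibitem[NS{\O}]{NSO} N.~Naumann, M.~Spitzweck, P.~A.~{\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. \textbf{14} (2009).

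\bibitem[PW]{PW} I.~Panin, C.~Walter, \emph{On the motivic commutative ring spectrum BO}, St. Petersburg Math. J. \textbf{30} (2019).

\bibitem[Pst]{Pst} P.~Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. \textbf{232} (2023).

\bibitem[QZ]{QZ} R.~Quinn, Q.~Zhu, \emph{Multiplicative equivariant Thom spectra \& structured Real orientations}, arXiv:2512.15573.

\bibitem[Sp10]{Sp10} M.~Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. \textbf{12} (2010).

\bibitem[Sp20]{Sp20} M.~Spitzweck, \emph{Algebraic cobordism in mixed characteristic}, Homology Homotopy Appl. \textbf{22} (2020).

\bibitem[Sul]{Sul} D.~Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974).

\bibitem[Voe]{Voe} V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010).

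\end{thebibliography}

\end{document}
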